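\documentclass{amsart}
\usepackage{amssymb,url}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\R}{\operatorname{R}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\zar}{\text{\rm Zar}}
\newcommand{\proet}{\text{\rm pro\'et}}
\newcommand{\an}{\text{\rm an}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\renewcommand{\cong}{\simeq}

\begin{document}

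\title{Truncated pushforwards and supports of cochains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alexandrou and Schreieder which
identifies refined unramified cohomology with the hypercohomology of a truncated
complex of Zariski sheaves. The proof works directly with cochains and their
supports. It applies to any Noetherian scheme and shows that effacement is
exactly the hypothesis that is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth variety over a field $k$, and let $K$ be a complex of abelian
sheaves for a topology $\nu$ on $X$ which refines the Zariski topology. Write
$\pi:X_\nu\to X_\zar$ for the change of topology and $F_jX$ for the set of points
of codimension at most $j$. Schreieder \cite{Sch} introduced the refined
unramified cohomology groups
\begin{equation}\label{eq:def-nr}
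H^i_{j,nr}(X,K):=\im\big(H^i(F_{j+1}X,K)\longrightarrow H^i(F_jX,K)\big),
\end{equation}
where $H^i(F_jX,K)$ is the direct limit of $H^i(V_\nu,K)$ over the Zariski open
subsets $V\supset F_jX$. For $j=0$ and \'etale cohomology with finite
coefficients prime to the characteristic, Bloch and Ogus \cite{BO} showed that this
group is $H^0(X_\zar,\R^i\pi_\ast K)$. Kok and Zhou \cite[Conjecture 1.4]{KZ}
proposed an extension to all $j$. Alexandrou and Schreieder \cite{AS} proved it,
and did so for each of the following theories.

\begin{enumerate}
\item\label{ex:etale} $\nu=\et$, and $K$ comes from a bounded below complex of
\'etale sheaves on $\Spec k$.
\item\label{ex:betti} $k=\C$, $\nu=\an$, and $K$ is a bounded below complex of
constant sheaves.
\item\label{ex:dR} $\Char k=0$, $\nu=\zar$, and $K=\Omega^\bullet_{X/k}$.
\item\label{ex:log} $k$ is perfect of positive characteristic, $\nu=\et$, and $K$
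is a shift of $W_r\Omega^n_{X,\log}$.
\item\label{ex:dRW} $k$ is perfect of positive characteristic, $\nu=\zar$, and
$K=W\Omega^\bullet_X$.
\item\label{ex:proet} $\nu=\proet$, and $K$ comes from an object of
$D_{\operatorname{cons}}((\Spec k)_\proet,\widehat\Z_\ell)$, see \cite{BS}.
\item\label{ex:mot} $k$ is perfect, $\nu=\zar$, and $K$ is Bloch's cycle complex
$A(n)$ with coefficients in an abelian group $A$.
\item\label{ex:etmot} $\nu=\et$, and $K$ is the \'etale sheafification of $A(n)$,
where the exponential characteristic of $k$ acts invertibly on $A$.
\end{enumerate}

\begin{theorem}[{\cite[Theorem 1.2]{AS}}]\label{thm:intro}
Let $X$ be a smooth equi-dimensional algebraic scheme over $k$. In each of the
cases \eqref{ex:etale}--\eqref{ex:etmot} we have canonical isomorphisms
$$
H^i(X_\zar,\tau_{\geq s}\R\pi_\ast K)\cong H^i_{i-s,nr}(X,K),\qquad i,s\in\Z.
$$
\end{theorem}

The aim of this paper is a simpler proof of this result. As in \cite{AS}, the
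geometric input is the Gersten conjecture, which is known for these theories. For
a complex $K$ of Zariski sheaves it comes in two forms.

\begin{itemize}
\item[(E)] \emph{Effacement.} Let $U\subset X$ be open, let $Z\subset U$ be closed
of codimension $>j\geq0$, and let $\alpha\in H^n_Z(U,K)$. Then each point of $U$
has an open neighbourhood $V\subset U$ such that $\alpha$ vanishes in
$H^n_W(V,K)$ for some closed subset $W\subset V$ of codimension $\geq j$
containing $Z\cap V$.
\item[(G)] \emph{Gersten resolutions.} For each $n$ there is an exact sequence
$$
0\longrightarrow\cH^n(K)\longrightarrow\cE^0\longrightarrow\cE^1\longrightarrow\cdots,
\qquad \cE^r=\bigoplus_{x\in X^{(r)}}\iota_{x\ast}A_x,
$$
where $\iota_{x\ast}A_x$ is the constant sheaf on $\overline{\{x\}}$ with some
abelian group $A_x$ as its value.
\end{itemize}

We obtain Theorem \ref{thm:intro} by applying the next statement to
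$\R\pi_\ast K$. Under hypothesis (G), and for equi-dimensional algebraic schemes,
it is the general theorem of \cite[Theorems 1.8 and 3.1]{AS}.

\begin{theorem}\label{thm:main}
Let $X$ be a Noetherian scheme and let $K\in D(X_\zar,\Z)$ be a possibly unbounded
complex which satisfies {\rm(E)} or {\rm(G)}. Then we have canonical isomorphisms
$$
H^i(X,\tau_{\geq s}K)\cong H^i_{i-s,nr}(X,K),\qquad i,s\in\Z.
$$
\end{theorem}

The proof in \cite{AS} compares both sides with the refined unramified cohomology
of $\tau_{\geq s}K$. It rests on two vanishing statements, one for the local
cohomology of $\tau_{\geq s}K$ and one for the cohomology of $\tau_{<s}K$ on
$F_jX$. Each is extracted from a hypercohomology spectral sequence, and for
unbounded $K$ convergence requires Grothendieck's bound on cohomological
dimension.

We use neither vanishing statement, no spectral sequence and no bound on
cohomological dimension. We take a flasque model $I$ of $K$ and divide out the
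$n$-cochains $a$ such that $a$ vanishes on $F_{n-s}X$ and $da$ vanishes on
$F_{n+1-s}X$. The quotient is again flasque. Writing out its cocycles and
coboundaries gives the definition \eqref{eq:def-nr}, and the assertion that it
represents $\tau_{\geq s}K$ is a restatement of (E). A separate lemma shows that
(G) implies (E). As the quotient exists for every $K$, we also get the following.

\begin{corollary}\label{cor:converse}
For any Noetherian scheme $X$ and any $K\in D(X_\zar,\Z)$ there are canonical maps
$\theta:H^i(U,\tau_{\geq s}K)\to H^i_{i-s,nr}(U,K)$, for $U\subset X$ open. They
are isomorphisms for all $U,i,s$ if and only if $K$ satisfies {\rm(E)}.
\end{corollary}

The subcomplex that we divide out is not new: it is a step of Deligne's
d\'ecalage \cite[1.3.3]{Del} of the filtration by codimension of support. The idea
of matching this d\'ecalage with the canonical truncation is also due to Deligne.
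It underlies his comparison of the coniveau and Leray spectral sequences, see
\cite[Remark 6.4]{BO}, Paranjape \cite{Par} and, for $K$-theory, Gillet--Soul\'e
\cite{GiSo}. Motivic versions are due to Bondarko \cite{Bon} and D\'eglise
\cite{Deg}, and Bondarko's virtual $t$-truncations are images of the same shape as
\eqref{eq:def-nr}. Our contribution is the observation that a single step of the
d\'ecalage suffices for Theorem \ref{thm:main}, and that everything about it can
be checked by extending sections. None of these comparison results is used below.

\section{Notation and preliminaries}

Let $X$ be a Noetherian scheme. We put $\codim x:=\dim\mathcal O_{X,x}$ and denote
by $X^{(j)}$ the set of points of codimension $j$. On an equi-dimensional
algebraic scheme, $\codim x=\dim X-\dim\overline{\{x\}}$. Codimension increases
strictly under proper specialization. The codimension of a subset is the least
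codimension of its points, and is $\infty$ for the empty set. For $j<0$ the set
$F_jX$ is empty, so that $H^i_{j,nr}(X,K)=0$.

Let $a$ be a section of an abelian sheaf over an open subset $U$. Its support
$|a|=\{x\in U\mid a_x\neq0\}$ is closed in $U$, and we write
$$
c(a):=\codim|a|.
$$
Thus $c(a)>j$ if and only if $a$ vanishes on an open neighbourhood of $F_jU$.

If the sheaf is flasque, then $a$ extends to a section over $X$ with support in
the closure $\overline{|a|}$. To see this, glue $a$ to the zero section over
$X\setminus\overline{|a|}$ and extend the result to $X$. We call such an extension
\emph{tight}.

Every $K\in D(X_\zar,\Z)$ is represented by a K-injective complex $I$ whose terms
are injective, hence flasque \cite[Tag 079P]{Stacks}. The group $H^n(U,K)$ is the
cohomology of $I(U)$, and $H^n_Z(U,K)$ is the cohomology of the subcomplex of
sections with support in $Z$. Condition (E) therefore reads as follows:
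\begin{equation}\label{eq:E}
\text{a cocycle $a\in I^n(U)$ with $c(a)>j\geq0$ is locally of the form $db$ with
$c(b)\geq j$.}
\end{equation}

\section{Proof of Theorem \ref{thm:main}}

Let $X$ be Noetherian, let $K\in D(X_\zar,\Z)$ be arbitrary and let $I$ be as
above. Fix $s\in\Z$. The formula
$$
D^n(U):=\{a\in I^n(U)\mid c(a)>n-s,\ \ c(da)>n+1-s\}
$$
defines a subcomplex of sheaves $D\subset I$. We set $Q:=I/D$. Note that $Q^n=0$
for $n\leq s-2$.

\begin{lemma}\label{lem:flasque}
The sheaves $D^n$ are flasque. Consequently, $H^i(U,Q)$ is the $i$-th cohomology
of the complex $Q(U)=I(U)/D(U)$, for every open $U\subset X$.
\end{lemma}

\begin{proof}
Let $\tilde a\in I^n(X)$ be a tight extension of $a\in D^n(U)$. A point outside
$U$ at which $\tilde a$ or $d\tilde a$ is nonzero lies in
$\overline{|a|}\setminus|a|$. It is thus a proper specialization of a generic
point of $|a|$, and has codimension $>n+1-s$. Hence $\tilde a\in D^n(X)$.

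Since $D^n$ and $I^n$ are flasque, we have $Q^n(U)=I^n(U)/D^n(U)$ and $Q^n$ is
flasque \cite[Exercise II.1.16]{Har77}. So $Q$ is a bounded below complex of
flasque sheaves, and its sections compute its hypercohomology.
\end{proof}

\begin{lemma}\label{lem:quotient}
For every open $U\subset X$, restriction of cochains induces an isomorphism
$H^i(Q(U))\cong H^i_{i-s,nr}(U,K)$.
\end{lemma}

\begin{proof}
Put $j:=i-s$. A cochain $a\in I^i(U)$ gives a cocycle of $Q(U)$ if and only if
$c(da)>j+1$, that is, if and only if $a$ is a cocycle on a neighbourhood of
$F_{j+1}U$. Such an $a$ has a class $[a]\in H^i_{j,nr}(U,K)$. All classes arise in
this way, because a cocycle on a neighbourhood of $F_{j+1}U$ extends to a cochain
on $U$.

We have $[a]=0$ if and only if $a$ is a coboundary on a neighbourhood of $F_jU$.
As $I^{i-1}$ is flasque, this means that $c(a-db)>j$ for some $b\in I^{i-1}(U)$.
Since $d(a-db)=da$ and $c(da)>j+1$, the last inequality is equivalent to
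$a-db\in D^i(U)$. So $[a]=0$ if and only if $a$ gives a coboundary of $Q(U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} under hypothesis {\rm(E)}]
By Lemma \ref{lem:quotient}, $\cH^n(Q)=0$ for $n<s$. Hence $Q\cong\tau_{\geq s}Q$,
and the projection $I\to Q$ induces a morphism $\tau_{\geq s}K\to Q$ in the derived
category. Together with the two lemmas, it gives maps
\begin{equation}\label{eq:theta}
\theta:H^i(U,\tau_{\geq s}K)\longrightarrow H^i(U,Q)\cong H^i_{i-s,nr}(U,K).
\end{equation}
A morphism $K\to K'$ is represented by a map of complexes $I\to I'$. This map does
not enlarge supports, so it sends $D$ to $D'$. Thus $\theta$ is natural in $K$,
and in particular independent of the choice of $I$.

Now let $n\geq s$ and put $j:=n-s$. A cocycle of $D^n$ is the same as a cocycle
$a$ of $I^n$ with $c(a)>j$, and a cochain $b$ with $db=a$ lies in $D^{n-1}$ exactly
when $c(b)\geq j$. So \eqref{eq:E} says that
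\begin{equation}\label{eq:D}
\cH^n(D)=0\qquad\text{for all } n\geq s.
\end{equation}
It follows that $\cH^n(I)\to\cH^n(Q)$ is an isomorphism for $n\geq s$. Hence
$\tau_{\geq s}K\to Q$ is an isomorphism, and so is $\theta$.
\end{proof}

The following lemma completes the proof of Theorem \ref{thm:main}. It adapts the
usual construction of Cousin complexes, cf.\ \cite[Chapter IV, \S2]{Har66}.

\begin{lemma}\label{lem:G-E}
Condition {\rm(G)} implies condition {\rm(E)}.
\end{lemma}

\begin{proof}
For $j\geq0$, let $N_j\subset I$ be the subcomplex of sections $a$ with
$c(a)\geq j$. By \eqref{eq:E}, we have to show that the maps
$\cH^n(N_{j+1})\to\cH^n(N_j)$ vanish.

Let $\cF$ be a sheaf whose stalks are zero in codimension $<j$. The support of a
section of $\cF$ contains only finitely many points of codimension $j$, so taking
germs defines a map
$$
\gamma:\cF\longrightarrow C_j(\cF):=\bigoplus_{x\in X^{(j)}}\iota_{x\ast}\cF_x .
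$$
The map $\gamma:N_j\to C_j(N_j)$ has kernel $N_{j+1}$. It is surjective: a germ of
$N_j$ at $x\in X^{(j)}$ has a representative with support in $\overline{\{x\}}$,
and a tight extension of it vanishes at all other points of $X^{(j)}$. Since $C_j$
is exact, we get a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to\cH^n(N_{j+1})\to\cH^n(N_j)\xrightarrow{\ \gamma\ }C_j(\cH^n(N_j))
\to\cH^{n+1}(N_{j+1})\to\cdots .
\end{equation}

Suppose that each $\cH^n(N_j)$ has a resolution $\cE^j\to\cE^{j+1}\to\cdots$ with
terms $\cE^r$ of the form in (G). For $j=0$ this is our hypothesis. The inclusion
$\cH^n(N_j)\to\cE^j$ is bijective on stalks at points of codimension $j$, and
$\cE^j=C_j(\cE^j)$. This inclusion is therefore identified with the map $\gamma$
in \eqref{eq:les}. So $\gamma$ is injective for all $n$, which gives the required
vanishing for this $j$. Moreover, \eqref{eq:les} now shows that
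$\cH^{n+1}(N_{j+1})\cong\cE^j/\cH^n(N_j)$, and this sheaf is resolved by
$\cE^{j+1}\to\cE^{j+2}\to\cdots$. We conclude by induction on $j$.
\end{proof}

\begin{remark}
By construction, a class $\xi\in H^i(X,\tau_{\geq s}K)$ and the class
$\theta(\xi)$ have the same image in $H^i(F_{i-s}X,\tau_{\geq s}K)$. This property
characterizes the isomorphism of \cite[\S3]{AS}, so the two isomorphisms agree.
\end{remark}

\section{Proof of Theorem \ref{thm:intro}}

It remains to quote the Gersten conjecture for the theories
\eqref{ex:etale}--\eqref{ex:etmot}. Nothing in this section is new, and the
references are largely those of \cite[\S4]{AS}.

\begin{theorem}[{Gabber; \cite[Corollary 5.1.11, Theorem 6.2.5]{CTHK}}]\label{thm:gabber}
Let $(Y,Z)\mapsto H^\ast_Z(Y)$ be a cohomology theory with supports on smooth
$k$-schemes, that is, a contravariant functor on pairs with natural long exact
sequences of triples. Assume the following.
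\begin{itemize}
\item[(a)] An \'etale map $f:Y'\to Y$ which restricts to an isomorphism
$f^{-1}(Z)\to Z$ induces an isomorphism $H^\ast_Z(Y)\cong H^\ast_{f^{-1}(Z)}(Y')$.
\item[(b)] For $V$ open in an affine space and $Z\subset V$ closed, the inclusion
$\Aff^1\to\PP^1$ and the constant map with value $\infty$ induce the same map
$H^\ast_{\PP^1_Z}(\PP^1_V)\to H^\ast_{\Aff^1_Z}(\Aff^1_V)$.
\item[(c)] If $k$ is finite, then for each finite extension $k'/k$ there are
natural maps $H^\ast_{Z_{k'}}(Y_{k'})\to H^\ast_Z(Y)$ whose composition with
pullback is multiplication by $[k':k]$.
\end{itemize}
Then on every smooth $k$-scheme the Zariski sheaves associated to
$U\mapsto H^n(U)$ have resolutions as in {\rm(G)}.
\end{theorem}

Condition (b) holds for homotopy invariant theories \cite[Proposition 5.3.2]{CTHK}.
For \'etale hypercohomology, (a) is excision and (c) is provided by the trace of
the finite \'etale map $Y_{k'}\to Y$.

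\begin{proof}[Proof of Theorem \ref{thm:intro}]
We have $H^i(U_\nu,K)=H^i(U_\zar,\R\pi_\ast K)$, compatibly with restriction to
open subsets. Hence $K$ and $\R\pi_\ast K$ have the same refined unramified
cohomology. By Theorem \ref{thm:main}, it is enough to know that $\R\pi_\ast K$
satisfies (G).

Theorem \ref{thm:gabber} applies to \eqref{ex:etale}--\eqref{ex:log} by
\cite[7.3(2), 7.3(3), 7.4(1), 7.4(3)]{CTHK}; for \eqref{ex:log} see also
\cite{GrSu}.

In cases \eqref{ex:dRW} and \eqref{ex:proet}, $\R\Gamma_Z(Y,K)$ is the derived
inverse limit of the \'etale hypercohomology with supports of the complexes
$W_r\Omega^\bullet$ and $K\otimes^{\mathbb L}\Z/\ell^r$, respectively. Excision and
traces pass to the limit. So does the formula for the cohomology of the projective
line (see \cite[Chapitre I]{Gros} for $W_r\Omega^\bullet$), which gives an
isomorphism
$$
\big(\pr^\ast,\ c_1(\mathcal O(1))\cup\pr^\ast\big):
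\R\Gamma_Z(V,K)\oplus\R\Gamma_Z(V,K')[-2]\xrightarrow{\ \sim\ }
\R\Gamma_{\PP^1_Z}(\PP^1_V,K).
$$
Here $K'=K$ in case \eqref{ex:dRW}. In case \eqref{ex:proet}, $K'=K(-1)$ if
$\ell\neq\Char k$, and $K'=0$ otherwise. The two maps in (b) agree on the first
summand. They vanish on the second, as line bundles on $\Aff^1_k$ are trivial. So
Theorem \ref{thm:gabber} applies again.

In cases \eqref{ex:mot} and \eqref{ex:etmot}, we may replace Bloch's complex by
that of Friedlander and Suslin \cite[Proposition 12.1]{FS}, which is functorial on
smooth $k$-schemes. With any coefficients, its cohomology presheaves are homotopy
invariant pretheories. Over a perfect field, the Zariski sheaf associated to such a
pretheory has a resolution as in (G), by \cite[Chapter 3, Proposition 4.26 and
Theorem 4.37]{VSF}. This settles \eqref{ex:mot}.

Finally, \eqref{ex:etmot} is an \'etale hypercohomology theory, and it is homotopy
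invariant, cf.\ \cite[Theorem 7.1.2]{CD}. Indeed, with coefficients
$A\otimes\mathbb Q$ it is motivic cohomology, and with coefficients
$A\otimes^{\mathbb L}\mathbb Q/\Z$ it is \'etale cohomology with torsion
coefficients prime to the characteristic \cite[Theorem 1.5]{GL}. Hence Theorem
\ref{thm:gabber} covers this case as well.
\end{proof}

\begin{remark}
Theorem \ref{thm:gabber} is itself deduced from effacement, which for infinite $k$
is \cite[Theorem 5.1.10]{CTHK}. Wherever one quotes effacement instead, Gersten
resolutions and Lemma \ref{lem:G-E} drop out of the proof of Theorem
\ref{thm:intro}.
\end{remark}

\section{Application}

\begin{proof}[Proof of Corollary \ref{cor:converse}]
The construction of $\theta$ in \eqref{eq:theta} used no hypothesis on $K$, and we
have seen that $\theta$ is an isomorphism if (E) holds. Conversely, suppose that
$\theta$ is an isomorphism for all $U,i,s$. After sheafifying, we find that
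$\cH^n(I)\to\cH^n(Q)$ is bijective for $n\geq s$. Since $\cH^{s-1}(Q)=0$, the long
exact sequence of $0\to D\to I\to Q\to0$ gives \eqref{eq:D}. As $s$ is arbitrary,
this is \eqref{eq:E}.
\end{proof}

\end{document}
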